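\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand\themain{\Alph{main}}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\ch{char}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\FF{\mathbb{F}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\al{\alpha}
\newcommand\bt{\beta}
\newcommand\gm{\gamma}
\newcommand\ep{\varepsilon}
\newcommand\kp{\kappa}
\newcommand\lm{\lambda}
\newcommand\sg{\sigma}
\newcommand\hf{\tfrac12}
\newcommand\sh[1]{(\mathrm{#1})}
\allowdisplaybreaks

\begin{document}
\title{Dihedral axial algebras:\\ the $6$-transposition property and its exception}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Miyamoto involutions of two primitive axes of Monster type $(\al,\bt)$, with $\bt\neq\frac12$, have a product of order at most $6$, with one exception. In characteristic $11$, at $(\al,\bt)=(\frac12,\frac43)$, there are two dihedral algebras with ten axes, and the order can be $10$. These algebras are missing from the published classification. Our proof needs no symmetry, bilinear form or computer calculation. It uses the fusion rules only modulo the axis, and it allows the eigenvalue $0$ to become a third parameter. In the same generality we bound the dimension by $8$, outside one line of parameters. We also determine which of the remaining fusion rules are needed for the order to be bounded.
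\end{abstract}

The $\sh{2A}$-involutions of the Monster are $6$-transpositions. Sakuma \cite{sakuma} explained this by studying pairs of Ising vectors, and his argument was carried over to Majorana algebras and axial algebras in \cite{ipss,hrs}. Rehren \cite{rehren} replaced the eigenvalues $\frac14,\frac1{32}$ by parameters, obtaining the Ising, or Monster type, fusion rules $\Phi(\al,\bt)$. For $\al\neq2\bt,4\bt$ he showed that a dihedral (that is, $2$-generated) algebra has dimension at most $8$. His main theorem deforms the Norton-Sakuma algebras into five families, each with a {\em global} $6$-transposition property: the order of the product of the two involutions is at most $6$ in every larger algebra.

Much has been done since. The dimension bound was extended in \cite{fms}, and it fails for the Highwater algebra of type $(2,\frac12)$ \cite{highwater,yabe}. Yabe \cite{yabe} gave a classification of the {\em symmetric} dihedral algebras, those with an automorphism exchanging the generators, and it was supplemented in \cite{fm,fmm}. The resulting list is stated in \cite{guide}. The nonsymmetric case was begun by Turner \cite{turner} and completed in \cite{fmmt}; see \cite{gs} for an account. On the symmetric list, every algebra with $\bt\neq\frac12$ has at most six axes conjugate to the generators, and therefore has the global $6$-transposition property.

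Here we prove the $6$-transposition property directly, for a larger class of algebras, and find an exception which that list omits. We work with the fusion rules $\Psi=\Psi(\ep,\al,\bt)$ of Table~\ref{tbl}. Throughout, $\FF$ is a field of characteristic not $2$, the eigenvalues $1,\ep,\al,\bt\in\FF$ are distinct, algebras are commutative, and axes are primitive.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|}
\hline $\star$ & $1$ & $\ep$ & $\al$ & $\bt$\\ \hline\hline
$1$ & $\{1\}$ & $\{\ep\}$ & $\{\al\}$ & $\{\bt\}$\\ \hline
$\ep$ & & $\{1,\ep\}$ & $\{1,\al\}$ & $\{\bt\}$\\ \hline
$\al$ & & & $\{1,\ep\}$ & $\{\bt\}$\\ \hline
$\bt$ & & & & $\{1,\ep,\al\}$\\ \hline
\end{tabular}
\caption{The fusion rules $\Psi(\ep,\al,\bt)$}\label{tbl}
\end{table}

The rules $\Phi(\al,\bt)$ ask in addition that $\ep=0$, $0\star0=\{0\}$ and $0\star\al=\{\al\}$. Seress's associativity lemma depends on these conditions and is not available for $\Psi$. Axes with $\ep\neq0$ arise, for example, by projecting the product and the axes of the Griess algebra onto the $196883$-dimensional complement of the identity and rescaling the axes.

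\begin{main}\label{thmA}
Let $a,b$ be $\Psi(\ep,\al,\bt)$-axes of an $\FF$-algebra $\mathcal A$, and let $A$ be the subalgebra they generate.
\begin{enumerate}
\item[(a)] Suppose that $\bt\neq\frac12$. Then $\tau(a)\tau(b)$ has order at most $6$ on $\mathcal A$, unless
\begin{equation}\label{exc}
\ch\FF=11,\qquad \al=\hf,\qquad 5\ep+3\bt=4,
\end{equation}
and $A$ is one of two algebras $\sh{10Y},\sh{10Y}^\times$. In that case the order is $5$ or $10$.
\item[(b)] We have $\dim A\leq8$, unless $\bt=\frac12$ and $\al+3\ep=2$.
\end{enumerate}
\end{main}

The subalgebra $\sh{6A}$ of the Griess algebra attains both bounds. On the line excluded in (b), both the dimension and the order can be infinite. The exception in (a) also occurs.

\begin{main}\label{thmB}
Whenever \eqref{exc} holds, the algebras $\sh{10Y}$ and $\sh{10Y}^\times$ exist. They have dimensions $8$ and $7$, are symmetric and Frobenius, and have ten axes conjugate to the generators. In a suitable algebra containing $\sh{10Y}$, the order of $\tau(a)\tau(b)$ is $10$. When $\ep=0$, all these axes are $\Phi(\frac12,\frac43)$-axes.
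\end{main}

Thus \cite[Theorem 1]{yabe}, and the classification as stated in \cite{guide}, are incomplete in characteristic $11$. Theorem~\ref{thmA} shows that there are no other symmetric examples with $\bt\neq\frac12$ and more than six axes. We do not reexamine the list of algebras with at most six axes, and we make no use of it.

It is natural to ask how much further the fusion rules can be weakened. For $\bt\neq\frac12$ and under Rehren's assumptions on the parameters, we determine exactly when a bound on the order survives.

\begin{main}\label{thmC}
Let $\bt\neq\frac12$ and $\al\neq2\bt,4\bt$. Let $\Theta$ be fusion rules on $\{1,0,\al,\bt\}$ which contain $\Psi(0,\al,\bt)$ entrywise and are $\ZZ/2$-graded by $\{1,0,\al\}\cup\{\bt\}$. If $0\notin0\star\al$ and $\al\notin\al\star\al$, then $(\tau(a)\tau(b))^{27720}=1$ for all $\Theta$-axes $a,b$. Otherwise there are $\Theta$-axes for which $\tau(a)\tau(b)$ has infinite order.
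\end{main}

We have not determined the best bound in the one case beyond Theorem~\ref{thmA}, where $\al\in0\star0$.

\medskip
Section~\ref{sec-prep} fixes notation. It contains the observation which drives the paper: when $\bt\neq\frac12$, a linear relation among the axes forces them to be periodic. In Section~\ref{sec-mt} we obtain such a relation by Sakuma's method, as developed in \cite{rehren,fms,yabe}. Section~\ref{sec-rel} reduces Theorem~\ref{thmA}(a) to algebras with ten or twelve axes, apart from a degenerate case treated in Section~\ref{sec-deg}. Sections~\ref{sec-12} and~\ref{sec-10} deal with twelve and ten axes. Section~\ref{sec-dim} bounds the dimension, and Section~\ref{sec-opt} proves Theorem~\ref{thmC}.

\section{Axial theory}\label{sec-prep}

An {\em axis} of an algebra $A$ is an idempotent $a$ such that $A$ is the direct sum of the eigenspaces $A_1,A_\ep,A_\al,A_\bt$ of $\ad(a)$, these multiply according to the fusion rules, and $A_1=\FF a\neq0$. Its {\em Miyamoto involution} $\tau(a)$ is the automorphism which negates $A_\bt$ and fixes the other eigenspaces. In this section only the grading of the fusion rules is used. We put
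\begin{gather*}
u=\ep-\bt,\quad v=\al-\bt,\quad p=u+v,\quad q=uv,\quad d=v-u,\quad \Delta=v(3u+v)=pv+2q,\\
\kp=1-2\bt,\qquad \gm=1-2\al=\kp-2v,\qquad \theta=1-\al-\ep=\kp-p=\gm+d .
\end{gather*}
The scalars $u,v,d$ are nonzero.

Let $a_0,a_1$ be axes of $\mathcal A$ generating the subalgebra $A$. Put $T=\la\tau(a_0),\tau(a_1)\ra$ and $\rho=\tau(a_0)\tau(a_1)$, and define axes $a_i$ for $i\in\ZZ$ by $a_{i+2}=a_i^\rho$. Then $\tau_i=\tau(a_i)$ equals $\tau_0\rho^i$ and maps $a_j$ to $a_{2i-j}$. Hence, as in \cite{sakuma,rehren},
\begin{equation}\label{global}
a_i=a_j\quad\text{implies}\quad\rho^{j-i}=1\text{ on }\mathcal A .
\end{equation}
Let $N$ be the least positive value of $j-i$ with $a_i=a_j$, or $\infty$ if there is none. By \eqref{global} it is enough to bound $N$, so from now on we work inside $A$.

Let $V$ be the span of the $a_i$. Let $I_k$ be the subalgebra fixed by $\tau_0$ and $\tau_k$, and let $I=I_1$ be the one fixed by $T$. We write
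\[
x\equiv x'\ \text{ if }\ x-x'\in I,\qquad\quad x\sim x'\ \text{ if }\ x-x'\in I+\FF a_0 .
\]
Angle brackets around vectors denote their span. Set $M_i=\ad(a_i)-\bt$ and
\[
s_{ij}=a_ia_j-\bt(a_i+a_j)=M_ia_j-\bt a_i,\qquad\text{so that }s_{ii}=\kp a_i .
\]

\begin{lemma}\label{lem-per}
(a) Let $n=|i-j|$. Then $s_{ij}$ is fixed by $\tau_i$, $\tau_j$ and $\rho^n$, and also by $\rho^{n/2}$ if $n$ is even. In particular $s_{ij}\in I$ if $n=1,2$.

(b) If $\sum\xi_ia_i=0$ and $\sum\xi_i=0$, then $\kp\xi_ja_j=-\sum_{i\neq j}\xi_is_{ij}$ for every $j$.
\end{lemma}
\begin{proof}
The image of $M_i$ is fixed by $\tau_i$, and $s_{ij}=s_{ji}$. If $n$ is even, then $\tau_{(i+j)/2}$ exchanges $a_i$ and $a_j$, so it also fixes $s_{ij}$. This gives (a). For (b), apply $M_j$.
\end{proof}

A vector is {\em even} if it is fixed by $\tau_0$. We write $\lm(x)a_0$, $Ex$ and $Px$ for the components of $x$ in the $1$-, $\ep$- and $\al$-eigenspaces of $a_0$. For even $x$,
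\begin{equation}\label{proj}
dPx=(M_0-u)x-(1-\ep)\lm(x)a_0,\qquad dEx=(v-M_0)x+(1-\al)\lm(x)a_0 .
\end{equation}
Put
\[
b_k=\hf(a_k+a_{-k}),\quad s_k=s_{0k},\quad m_k=(1-\ep)\lm(a_k)-\bt,\quad \mu_k=(1-\al)m_k+u\bt,\quad y_k=dPb_k .
\]
Then $m_0=\kp-u$, $Es_k=uEb_k$ and $Ps_k=vPb_k$. From \eqref{proj} and $M_0y_k=vy_k$ we get
\begin{equation}\label{basic}
y_k=s_k-ub_k-m_ka_0,\qquad dEb_k\in vb_k-s_k+\FF a_0,\qquad M_0s_k=ps_k-qb_k+\mu_ka_0 .
\end{equation}

The {\em flip} is the relabelling $a_i\mapsto a_{1-i}$, and we denote its effect by a prime. Thus $s_1'=s_1$ and $s_2'=s_{-1,1}$. The flip need not be an automorphism, but any statement proved for all pairs of axes can be flipped. We also put $\hat s_3=\frac12(s_{1,-2}+s_{-1,2})$. Then $s_3+2\hat s_3\in I$, since it is the sum of the images of $s_3$ under $1,\rho,\rho^{-1}$.

\section{Relations from the fusion rules}\label{sec-mt}

Checking on eigenvectors shows that, for even $x,x'$,
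\begin{gather}
P(xx')=P(x\,Px')+P(x'\,Px),\label{P}\\
(Px)(Px')\in E(x\,Px')+\FF a_0 .\label{E}
\end{gather}
Of the rules for the even part, \eqref{E} needs only $\ep\notin\ep\star\al$ and $\al\notin\al\star\al$. Define
\[
\sg_{kl}=b_kb_l-\bt(b_k+b_l),\qquad r_{kl}=b_ks_l-\bt s_l-(u\bt+\al m_l)b_k .
\]

\begin{lemma}
For all $k,l$,
\begin{gather}
P(r_{kl}+r_{lk}-p\sg_{kl})=0,\label{Pkl}\\
E(r_{kl}-r_{lk})=d(m_kEb_l-m_lEb_k),\label{Akl}\\
s_ks_l-u(r_{kl}+r_{lk})+u^2\sg_{kl}\in dE(r_{kl}-u\sg_{kl}+dm_lb_k)+\la s_k,s_l,a_0\ra.\label{Ekl}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{basic},
\[
b_ky_l=\bt y_l+r_{kl}-u\sg_{kl}+m_l(vb_k-s_k).
\]
As $d+2u=p$, equation \eqref{Pkl} is therefore equivalent to \eqref{P} for $b_k,b_l$. We also find that $E(b_ky_l)=E(r_{kl}-u\sg_{kl}+dm_lb_k)$. By \eqref{E} this is symmetric in $k$ and $l$, which is \eqref{Akl}. Finally, expand
$(y_k+m_ka_0)(y_l+m_la_0)=(s_k-ub_k)(s_l-ub_l)$.
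This shows that $y_ky_l$ equals the left side of \eqref{Ekl} modulo $\la s_k,s_l,a_0\ra$, so \eqref{Ekl} follows from \eqref{E}.
\end{proof}

Put $\nu_k=\gm m_k$ for even $k$, and $\nu_k=(1-\al)m_k'-\al m_k$ for odd $k$. Then $\nu_k$ is the scalar $\nu_1$ of the pair $(a_0,a_k)$. The last formula of \eqref{basic}, used at $a_1$ and at $a_2$, gives
\begin{equation}\label{small}
\begin{aligned}
r_{11}&=ps_1-\tfrac q2(a_0+b_2)+\nu_1b_1,&\qquad \sg_{11}&=\hf(s_2'+\kp b_1),\\
r_{21}&=ps_1-\tfrac q2(b_1+b_3)+\gm m_1b_2,& \sg_{12}&=\hf(s_1+\hat s_3).
\end{aligned}
\end{equation}
Set $D_k=s_{-k,k}-s_{2k}$ and $D=D_1=s_2'-s_2\in I$, and define the scalars
\[
c_k=p(\kp-4v)-4\nu_k,\qquad g_k=p(\kp-2d)-\tfrac2u\bigl((3u+v)\nu_k+pd\,m_k\bigr).
\]

\begin{lemma}
For every $k\geq1$,
\begin{gather}
pd\,PD_k+\Delta y_{2k}+c_ky_k=0,\label{Y}\\
\Delta b_{2k}+g_kb_k\in I_k+\FF a_0 .\label{short}
\end{gather}
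Moreover, as a consequence of \eqref{E} alone,
\begin{equation}\label{square}
\tfrac2us_1^2+\Delta b_2+v(D-s_2)-dPD\in\la s_1,a_0,b_1\ra .
\end{equation}
\end{lemma}
\begin{proof}
By passing to the pair $(a_0,a_k)$ we may assume that $k=1$. Substituting \eqref{small} into \eqref{Pkl} gives \eqref{Y}. Substituting it into \eqref{Ekl} gives, modulo $\la s_1,a_0\ra$,
\[
s_1^2+uq\,b_2+\tfrac{u^2}2s_2'+\bigl(\tfrac{u^2\kp}2-2u\nu_1\bigr)b_1
=-\tfrac u2\,dED-\tfrac{up}2\,dEb_2+\bigl(up-\tfrac{u\kp}2+\nu_1+dm_1\bigr)dEb_1 .
\]
With \eqref{basic} this yields \eqref{square}. Since $dED\sim-M_0D$ and $dEb_j\sim vb_j$ for $j=1,2$, it also yields
\[
M_0D\sim\Delta b_2+Cb_1,\qquad C=p\gm-\tfrac2u\bigl((2u+v)\nu_1+vd\,m_1\bigr).
\]
On the other hand, \eqref{Y} gives $pM_0D\sim u(\Delta b_2+c_1b_1)$. Hence $v\Delta b_2+(pC-uc_1)b_1\sim0$. As $pC-uc_1=vg_1$, this is \eqref{short}.
\end{proof}

We record one evaluation for later use:
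\begin{equation}\label{five}
g_k-\Delta=\tfrac d2(\kp-5p)\qquad\text{if }m_k=\tfrac u4\text{ and }\nu_k=\gm m_k .
\end{equation}

\section{Relations among the axes}\label{sec-rel}

In Sections~\ref{sec-rel} to~\ref{sec-10} we assume that $\bt\neq\frac12$, that is, $\kp\neq0$. Call $A$ {\em thin} if $b_1\sim0$ or the flipped statement holds. If $A$ is not thin, then no $a_i$ lies in $I$.

\begin{lemma}\label{lem-thin}
If $A$ is thin, then $N\leq6$, $V=\la a_{-2},\dots,a_3\ra$ and $s_3\in V+\la s_1,s_2,s_2'\ra$.
\end{lemma}
\begin{proof}
The conclusion is invariant under the flip, so suppose that $2b_1+\xi a_0\in I$. Applying $\tau_1-1$ gives
\[
a_3-a_{-1}+\xi(a_2-a_0)=0 .
\]
Lemma~\ref{lem-per}(b) with $j=0$ gives $s_3=s_1+\xi(\kp a_0-s_2)$. If $\xi\neq0$, then $\rho^3$ fixes $a_0$, so $a_0=a_6$. The displayed relation and its translates then show that $V=\la a_{-2},\dots,a_2\ra$.

If $\xi=0$, then $a_{-1}=a_3$ and $\rho^4=1$. Now $s_{14}=s_{54}=s_{12}$, so $M_1(a_4-a_2)=0$ and $\tau_1$ negates $a_4-a_2$. Thus $a_{-2}+a_4=a_0+a_2$. Applying $\rho$ gives $a_0+a_{-2}=a_2+a_4$. Hence $a_0=a_4$, and there are at most four axes.
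\end{proof}

\begin{lemma}\label{lem-two}
Suppose that $N>6$, and that $b_2\in I+\la a_0,b_1\ra$ and the flipped statement both hold. Then we are in one of the following cases.
\begin{enumerate}
\item[(X)] $\rho^5=1$ on $A$, and both $w=a_5-a_0$ and $a_0w$ lie in $I$.
\item[(XII)] $a_i=e_i+f_i$, where $e_i=\frac12(a_i-a_{i+6})\neq0$ is negated by $\rho$, and $f_i\notin I$ is fixed by $\rho^3$. Moreover $w=f_3-f_0\in I$, $s_3\equiv\kp f_0$ and $s_4\equiv\kp e_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying $\tau_1-1$ to the hypothesis gives a relation
\begin{equation}\label{rel}
a_4-a_{-2}+\xi(a_3-a_{-1})+\xi^*(a_2-a_0)=0 .
\end{equation}
Apply Lemma~\ref{lem-per}(b) with $j=2,3,4$, and then apply $\tau_1,1,\tau_2$ respectively. We obtain
\begin{equation}\label{three}
\xi^*\kp a_0\equiv s_4+\xi s_3,\qquad
\xi\kp a_3\equiv s_{-2,3}+\xi s_{-1,3}+\xi^*s_3,\qquad
\kp a_0\equiv s_6+\xi s_5+\xi^*s_4 .
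\end{equation}
If $\xi^*\neq0$, then $(\rho+1)(\rho^3-1)$ kills $a_0$ by Lemma~\ref{lem-per}(a). So $a_0=a_{12}$ and $\rho^{12}=1$. If $\xi^*=0$, then $\xi\neq0$ because $N>6$. In this case $\rho^{10}$ fixes $a_3$, so $\rho^{20}=1$. Also $\rho^{15}$ fixes $a_0$, so $a_0=a_{10}$ and $\rho^{10}=1$. The flipped relation falls under the same alternative, since otherwise $\rho^2=1$ and $N\leq4$.

Suppose that $\xi^*=0$. Then $\rho^5=1$ on $A$, so $s_{-1,3},s_6\in I$. By \eqref{three}, $\xi\kp a_5\equiv s_5$ and $\kp a_0\equiv\xi s_5$, whence $a_0\equiv\xi^2a_5$. By \eqref{rel}, $a_0-\xi a_5$ is fixed by $\rho^2$ and so lies in $I$. Therefore $\xi=1$, $w\in I$ and $M_0w=s_5-\kp a_0\in I$.

Suppose that $\xi^*\neq0$. Then $(\rho+1)(\rho^3-1)$ kills $V$, which gives the decomposition $a_i=e_i+f_i$. We have $e_i\neq0$ and $f_i\notin I$ because $a_i\neq a_{i+6},a_{i+4}$. The $e$-part of \eqref{rel} gives $\xi^*=1$, and its $f$-part gives $f_0\equiv\xi f_3$. Applying $\frac12(1+\rho^3)$ to the first two congruences of \eqref{three} gives $\kp f_0\equiv\xi s_3$ and $\xi\kp f_3\equiv s_3$. So again $\xi=1$, and the remaining claims follow from \eqref{three}.
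\end{proof}

By \eqref{short}, the lemma applies whenever $N>6$ and $\Delta\neq0$. The conditions in (X) imply that $a_{i+5}=a_i+w$ and $2a_iw+w^2=w$ for even $i$. Consequently they imply
\begin{equation}\label{shift}
s_2'-s_2=s_4'-s_4=\kp w .
\end{equation}

\section{The case $\al+3\ep=4\bt$}\label{sec-deg}

Suppose that $\Delta=0$ and that $A$ is not thin. Then
\[
v=-3u,\qquad p=-2u,\qquad q=-3u^2,\qquad d=-4u,\qquad \ch\FF\neq3 .
\]

\begin{lemma}\label{lem-D}
We have $D=0$, $\kp=-10u$ and $m_1=m_1'=\frac u4$. In particular $\ch\FF\neq5$.
\end{lemma}
\begin{proof}
By \eqref{short}, $g_1=p(\kp+8u+8m_1)$ vanishes. Together with the flipped statement this gives $m_1=m_1'=-u-\frac\kp8$, and so $c_1=c_1'=\frac12\kp(\kp+10u)$. Put $h=c_1/(2q)$ and $F=D-hs_1$, so that $F'=-D-hs_1$. Equation \eqref{Y} says that $PF=0$, and its flip gives $M_1F'\in uF'+\FF a_1$. Since $s_2=s_2'+hs_1+F'$,
\[
M_1s_2\in ps_2'-\tfrac q2(a_{-1}+a_3)-\tfrac{c_1}4(a_0+a_2)-uF+\la s_1,a_1\ra .
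\]
Now \eqref{Akl} for $(k,l)=(1,2)$ reads
\[
vEF+\bigl(up-\tfrac{c_1}4-\theta m_1\bigr)Eb_2\in\FF Eb_1 .
\]
The bracket is zero. We have $EF\sim F\sim0$, whereas $dEb_1\sim vb_1\not\sim0$. So $EF=0$ and $F\in I\cap\FF a_0=0$. Likewise $F'=0$, whence $D=0=hs_1$. Finally $s_1\neq0$, because $M_0s_1\sim-qb_1$. Thus $c_1=0$, and the lemma follows.
\end{proof}

\begin{lemma}
There are scalars $\eta,\zeta$, with $\eta+\eta'=2$, such that
\begin{gather}
u^{-1}s_3\equiv a_{-2}+\eta a_{-1}+\zeta a_0+\eta a_1+a_2\equiv a_1+\eta'a_2+\zeta'a_3+\eta'a_4+a_5,\label{R}\\
y_4+\eta y_3+(\zeta+3)y_2+4\eta y_1=0 .\label{RY}
\end{gather}
\end{lemma}
\begin{proof}
Put $\nu=(1-\al)m_2'-\al m_2$. Since $s_2=s_2'$ and $\gm=-4u$,
\[
r_{12}=ps_2-\tfrac q2(b_1+b_3)+\nu b_1,\qquad r_{21}=ps_1-\tfrac q2(b_1+b_3)-u^2b_2 .
\]
So \eqref{Akl} gives $\nu=4um_2-2u^2$. Adding the flipped equation and using $\nu+\nu'=-4u(m_2+m_2')$, we find $\nu+\nu'=-2u^2$. Define $\eta$ by $\nu+6u^2=5u^2\eta$. Then $\eta+\eta'=2$.

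Let $X=\hat s_3-s_3$ and $B=b_2+\eta b_1$. For $(k,l)=(2,1)$, equation \eqref{Pkl} becomes $PX=-5uPB$, and \eqref{Ekl} gives
\[
-3u^3(b_1+b_3)+u^3b_2-u\nu b_1+\tfrac{u^2}2\hat s_3\ \sim\ 3u^3(b_1-b_3)+6u^3b_2-u^2s_3-\tfrac u2\,dEX .
\]
Therefore $dPX\sim5u^2B$ and $dEX\sim10u^2B-2us_3-u\hat s_3$. Add these, using $dPX+dEX\sim-4uX$ and $\hat s_3\equiv-\frac12s_3$. The result is $\frac{15}2s_3\sim15uB$. This is the first congruence of \eqref{R}, and the second is a translate of its flip.

Applying $\frac12(\rho+\rho^{-1})-1$ to the first congruence gives
\[
u^{-1}X=b_4+\eta(b_3-b_1)+(\zeta-2)b_2+(1-\zeta)a_0 .
\]
Now $PX=-5uPB$ is \eqref{RY}.
\end{proof}

\begin{theorem}\label{thm-deg}
If $\Delta=0$ and $\kp\neq0$, then $N\leq6$, $V=\la a_{-2},\dots,a_3\ra$ and $s_3\in V+\la s_1,s_2,s_2'\ra$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem-thin} we may assume that $A$ is not thin. Since $\tau_3$ fixes $s_3$, \eqref{R} gives
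\begin{equation}\label{long}
a_{-2}+\eta a_{-1}+\zeta a_0+\eta a_1+a_2=a_4+\eta a_5+\zeta a_6+\eta a_7+a_8 .
\end{equation}
By Lemma~\ref{lem-per} with $j=2$, the axis $a_2$ is a sum of vectors fixed by $\rho^2$, $\rho^3$ or $\rho^5$. The same holds for $a_1$, by the flip. As $30\neq0$ in $\FF$, the action of $\rho$ on $A$ is semisimple. Write $x^{(n)}$ for the component of $x$ belonging to the primitive $n$th roots of unity. Then $a_i\equiv a_i^{(2)}+a_i^{(3)}+a_i^{(5)}$, and $s_{ij}^{(n)}=0$ unless $n$ divides $i-j$. From \eqref{R},
\begin{equation}\label{comp}
\begin{gathered}
(\zeta-2)a_0^{(2)}=(\zeta'-2)a_3^{(2)}=0,\\
u^{-1}s_3^{(3)}=(\zeta-1)a_0^{(3)}-\eta a_3^{(3)}=(\zeta'-1)a_3^{(3)}-\eta'a_0^{(3)} .
\end{gathered}
\end{equation}

{\em Suppose that $V^{(5)}\neq0$.} Then every $a_i^{(5)}$ is nonzero, since otherwise $\rho^{12}=1$ by \eqref{global}. Lemma~\ref{lem-per}(b), applied to \eqref{long} with $j=0,2,1$, gives
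\[
\zeta\kp a_0^{(5)}=\eta s_5^{(5)},\qquad \kp a_0^{(5)}=\eta s_5^{(5)},\qquad \eta\kp a_5^{(5)}=\zeta s_5^{(5)} .
\]
So $\zeta=1$ and $a_0^{(5)}=\eta^2a_5^{(5)}$. Since $(a_0+a_2+\dots+a_8)^{(5)}=0$, \eqref{R} now gives $(\eta^{-1}-1)(a_4+a_6)^{(5)}=0$. Hence $\eta=1$, and likewise $\zeta'=\eta'=1$. Applying $\rho-1$ to the second congruence of \eqref{R} gives
\[
a_1+a_2+a_3+a_4=a_{-2}+a_{-1}+a_6+a_7 .
\]
Lemma~\ref{lem-per}(b) with $j=0,4$ yields $s_3^{(3)}=s_6^{(3)}=\kp a_0^{(3)}$. But $s_3^{(3)}=-ua_0^{(3)}$ by \eqref{comp}, and $\kp+u=-9u\neq0$. With the flipped statement, this shows that $V^{(3)}=0$. Also $V^{(2)}=0$ by \eqref{comp}. So the conditions in (X) hold, and $\kp(a_5-a_0)=D=0$ by \eqref{shift}. Thus there are five axes and $s_3=s_2$.

{\em Suppose that $V^{(5)}=0$.} We have $b_1\equiv-\frac12a_3^{(3)}$ and $A$ is not thin, so $a_3^{(3)}\neq0$, and likewise $a_0^{(3)}\neq0$. Assume first that these two vectors are proportional. Again because $A$ is not thin, $a_0^{(2)}$ and $a_3^{(2)}$ are nonzero. So $N=12$ and $\zeta=\zeta'=2$. Modulo $I$, the vectors $a_0,b_1,b_2$ lie in $\la a_0^{(2)},a_0^{(3)}\ra$, and similarly after the flip. Hence Lemma~\ref{lem-two} applies and gives $s_3^{(3)}=\kp a_0^{(3)}=\kp a_3^{(3)}$. Adding the two expressions in \eqref{comp} gives $2\kp/u=2-\eta-\eta'=0$, a contradiction.

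So $a_0^{(3)}$ and $a_3^{(3)}$ are independent. The coefficient of $a_3^{(3)}$ in the corresponding component of \eqref{RY} is $u\eta(1-\eta)$. Thus $\eta,\eta'\in\{0,1\}$, and their sum is $2$, so both equal $1$. By \eqref{comp}, $\zeta=\zeta'=0$ and $V^{(2)}=0$. Hence $a_{i+6}=a_i$ for all $i$, and \eqref{RY} becomes $y_3=-4(y_1+y_2)$, which expresses $s_3$ as required.
\end{proof}

\section{Twelve axes}\label{sec-12}

We assume that case (XII) of Lemma~\ref{lem-two} holds, and work towards a contradiction. We have $f_0+f_2+f_4\in I$ and $-f_0\sim e_0\not\sim0$. Putting $\phi=\kp-\frac32u$, we find
\begin{equation}\label{vals}
\begin{gathered}
b_1\sim\hf e_0,\qquad b_2\sim-\hf e_0,\qquad b_3\sim-e_0,\qquad b_4\sim\tfrac32e_0,\\
y_3\sim(u-\kp)e_0,\qquad y_4\sim\phi e_0,\qquad y_6=y_2-y_4\sim(2u-\kp)e_0 .
\end{gathered}
\end{equation}
In particular \eqref{short} gives $g_1=\Delta$.

For $k=3,6$ let $w_k=b_k-a_0$ and $\ell_k=m_k-m_0$, and let $\delta=m_0-m_4$. Then
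\[
w_3=w-e_0=b_1-b_4,\qquad w_6=-2e_0=b_2-b_4,\qquad m_1=m_4+\ell_3,\qquad m_2=m_4+\ell_6 .
\]
The subalgebra $I_2$ contains $I$ and $e_0$, but not $f_0$. It also contains $M_0w_3=s_3-\kp a_0$ and $M_0w_6=s_2-s_4$. So, by \eqref{proj},
\begin{equation}\label{modI2}
y_k+\ell_ka_0\in I_2\quad(k=3,6),\qquad y_4-(\delta-\phi)a_0\in I_2 .
\end{equation}

\begin{lemma}\label{lem-12}
We have $m_1'=m_1$ and $m_3'=m_3$, and
\begin{gather}
(\Delta+c_4)y_4=0,\qquad \gm(p-2m_6)y_6=0,\qquad \gm(\ell_ky_4-\delta y_k)=0\quad(k=3,6),\label{sys}\\
y_1y_6\in-2d\theta m_1Ee_0+\FF a_0 .\label{y16}
\end{gather}
If $y_6=0$, then $\kp=2u$ and $m_1=0$.
\end{lemma}
\begin{proof}
The $\rho^3$-fixed part of $a_0w_3\in I_2$ is $f_0w-e_0^2$, so $f_0w\in I$. Hence $ws_1,ws_3\in I$. For $k=1,3$, the $\rho^3$-fixed part of $(a_3-a_0)s_k$ is
$ws_k=qw+\mu_k'f_3-\mu_kf_0$, by \eqref{basic}. Therefore $\mu_k'=\mu_k$, and so $m_k'=m_k$.

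Next, $s_{-k,k}=2b_k^2-(1+2\bt)b_k$ for all $k$, and $b_4w_k=a_0w_k$ for $k=3,6$. It follows that
\[
s_{-1,1}-s_{-4,4}=s_{-3,3}-s_0,\qquad s_{-2,2}-s_{-4,4}=s_{-6,6}-s_0 .
\]
Since $s_{-4,4}=s_8=s_4$ and $s_2-s_4=s_6-s_0$, we get $D_1=D_3$, $D_2=D_6=\kp w_6$ and $D_4=0$. The first two equations of \eqref{sys} are now \eqref{Y} for $k=4$ and $k=6$. For the third, subtract the cases $k=3,4$ of \eqref{Y} from the case $k=1$, and the cases $k=6,4$ from the case $k=2$.

The part of $a_0s_1$ negated by $\rho^3$ is $e_0s_1=\mu_1e_0$. Also $b_1e_0=\bt e_0$, since $\tau_{\pm1}$ negate $e_0$. Hence $e_0y_1=m_1((1-\al)e_0-a_0e_0)$, and \eqref{E} for $w_6,b_1$ gives \eqref{y16}. If $y_6=0$, then $\kp=2u$ by \eqref{vals}, so $\theta=-d\neq0$. Moreover $Pe_0=0$, so $Ee_0\neq0$, and \eqref{y16} forces $m_1=0$.
\end{proof}

\begin{theorem}\label{thm-12}
Case (XII) does not occur.
\end{theorem}
\begin{proof}
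{\em Suppose that $y_4\neq0$.} Then $\Delta+c_4=0$. If $\gm$ were $0$, we would have $\Delta+c_4=-vd$. So $\gm\neq0$, and $\ell_ky_4=\delta y_k$ for $k=3,6$.

If $\delta=0$, then $\ell_3=\ell_6=0$ and $m_1=m_4=m_6=\kp-u$. The last statement of Lemma~\ref{lem-12} shows that $y_6\neq0$. So $p=2m_6$, that is, $2\kp=3u+v$. But then $\Delta+c_4=\Delta-p\kp=\kp d\neq0$.

If $\delta\neq0$, then \eqref{vals} gives $\ell_3\phi=\delta(u-\kp)$ and $\ell_6\phi=\delta(2u-\kp)$. So some $\ell_k$ is nonzero, and \eqref{modI2} gives $\phi=2\delta$. Solving, we find $m_1=\frac u4$ and $m_6=\frac\kp2$. Again $y_6\neq0$, so $\kp=p$. But $g_1=\Delta$ and \eqref{five} give $\kp=5p$. Hence $\kp=0$, a contradiction.

{\em Suppose that $y_4=0$.} Then $\phi=\delta=0$ by \eqref{vals} and \eqref{modI2}. Write $u=2t$ and $\kp=3t$, so that $\ch\FF\neq3$ and $m_4=m_0=t$. By \eqref{vals}, $y_6\neq0$ and $Eb_4\neq0$. For $k=3,6$, the vector $x=y_k+\ell_ka_0\in I_2$ satisfies $a_0x=\al x+(1-\al)\ell_ka_0$. Applying $\rho^{\pm2}$ gives $b_4x=\al x+(1-\al)\ell_kb_4$. Thus $E(b_4y_k)=\theta\ell_kEb_4$, and this is zero by \eqref{E}. So $\theta\ell_k=0$.

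If $\theta\neq0$, then $m_1=m_6=t$, and \eqref{sys} gives $\gm v=0$. So $v=\frac32t$, and $g_1-\Delta=\frac92t^2\neq0$, a contradiction.

If $\theta=0$, then $v=\gm=t$, and \eqref{sys} gives $m_2=m_6=\frac32t$. The equation $g_1=\Delta$ reads $15t^2-4tm_1=7t^2$, so $m_1=2t$. The $\rho^3$-fixed part of $a_0s_2$ is $f_0s_2\equiv(\frac q2+\mu_2)f_0$. As $b_1\equiv-\frac12f_0$, this gives $r_{12}\equiv(\frac q2+\gm m_2)b_1$. With \eqref{small} we obtain
\[
r_{12}\sim\tfrac54t^2e_0,\qquad r_{21}\sim-\hf t^2e_0,\qquad \sg_{12}\sim\tfrac34te_0 .
\]
Therefore $y_1y_2\sim-u(r_{12}+r_{21})+u^2\sg_{12}\sim\frac32t^3e_0\not\sim0$. But $y_1y_2=y_1y_6\in\FF a_0$ by \eqref{y16}.
\end{proof}

\section{Ten axes}\label{sec-10}

\begin{lemma}\label{lem-10}
If $N>6$, then case (X) holds and the parameters satisfy \eqref{exc}. Moreover $m_1=m_2=m_4=\frac u4$ and $s_2+s_4=\frac u2\Sigma$, where $\Sigma=a_0+a_2+a_4+a_6+a_8$.
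\end{lemma}
\begin{proof}
By Theorem~\ref{thm-deg}, $\Delta\neq0$. By Lemma~\ref{lem-two} and Theorem~\ref{thm-12}, (X) holds, and $w\neq0$. We have $b_1=b_4+w$ and $\Sigma\in I$, so $b_1\sim b_4\sim-b_2\not\sim0$. Also $y_1=y_4+y_5$, $y_5=dPw\sim0$, and $y_k\sim-ub_k$ for $k=1,2,4$. Finally $D_2=D_4=0$, and $D_1=\kp w$ by \eqref{shift}. Hence \eqref{Y} and \eqref{short} give
\[
c_k=g_k=\Delta\quad(k=1,2,4),\qquad y_2+y_4=0,\qquad (p\kp+\Delta)y_5=0 .
\]
As $a_0\notin I$, the middle equation means that $m_2+m_4=\frac u2$ and $s_2+s_4=\frac u2\Sigma$. The flip of the latter is $s_2'+s_4'=\frac u2(\Sigma+5w)$. By \eqref{shift}, $4\kp=5u$.

The equations $c_2=c_4$ and $g_2=g_4$ give $\gm(m_2-m_4)=p(m_2-m_4)=0$. The scalars $\gm,p$ are not both zero, because $c_2\neq0$. So $m_2=m_4=\frac u4$, and $\kp=5p$ by \eqref{five}. Therefore
\[
u=4p,\qquad v=-3p,\qquad \kp=5p,\qquad p\kp+\Delta=-22p^2 .
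\]
In particular $15p\neq0$. Now $c_1=c_4$ and $g_1=g_4$ give $m_1=m_4$.

Suppose that $\ch\FF\neq11$. Then $Pw=0$, so $a_0w-\ep w\in I\cap\FF a_0=0$. Likewise $a_5w=\ep w$. Since $(a_0+a_5)w=w$, we get $\ep=\frac12$. This says that $\kp=2u$, that is, $3p=0$, a contradiction. So $\ch\FF=11$ and $\gm=11p=0$. The last condition of \eqref{exc} is $4\kp=5u$.
\end{proof}

We now construct the algebra. At $(\al,\bt)=(\frac73,\frac43)$, Rehren's cover of $\sh{5A}$ has a homomorphism onto $\FF$. So does a three-dimensional algebra of Jordan type $\frac12$ from \cite{jordan}. In characteristic $11$ we have $\frac73=\frac12$, and we take the fibre product of the two algebras over $\FF$. The following description is self-contained and covers all $\ep$. The name is chosen by analogy with the algebra $6\mathrm Y(\frac12,2)$ of \cite{yabe,guide}.

Assume \eqref{exc} and put $t=\kp/5\neq0$, so that $\bt=\frac12(1-5t)$ and $\ep=\frac12(1+3t)$. Let $\chi$ be the Legendre symbol modulo $5$. Let $R$ be the five-dimensional space spanned by $z$ and $h_i$, $i\in\ZZ/5$, subject to $\sum h_i=0$. The products
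\[
h_i^2=3h_i,\qquad h_ih_j=-h_i-h_j+\chi(i-j)z\ \ (i\neq j),\qquad h_iz=3\sum_j\chi(i-j)h_j,\qquad z^2=0
\]
respect this relation. Let $J$ have basis $w,w^2$, where $w\cdot w=w^2$ and $w^2J=0$. Define $\sh{10Y}=\FF e\oplus R\oplus J$ by
\[
e^2=e,\qquad er=\hf(1-3t)r\ \ (r\in R),\qquad ew=\hf(w-w^2),\qquad ew^2=\ep w^2,\qquad RJ=0,
\]
and put $\sh{10Y}^\times=\sh{10Y}/\FF w^2$. Set $a_i=e+th_i$ for even $i$, and $a_i=e+w+th_i$ for odd $i$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
There is an automorphism $a_i\mapsto a_{i+1}$, given by $h_i\mapsto h_{i+1}$, $e\mapsto e+w$, $w\mapsto-w$ and fixing $z,w^2$. There is also an automorphism $a_i\mapsto a_{-i}$, given by $h_i\mapsto h_{-i}$ and fixing $e,z$ and $J$. So the algebra is symmetric, and it suffices to check that the idempotent $a_0$ is an axis.

Let $h=\sum\chi(j)h_j$. Then
\[
h_0h=-h+4z,\qquad h_0z=3h,\qquad h^2=-5h_0,\qquad hz=15h_0 .
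\]
So $x=3h+4z$ and $y=h-z$ satisfy
\[
h_0x=3x,\qquad h_0y=-4y,\qquad x^2=315h_0,\qquad xy=0,\qquad y^2=-35h_0 .
\]
The eigenvalue of $a_0$ on $y$ is $\frac12(1-11t)=\frac12$. With $w_\al=w-w^2/(1-2\ep)$, the eigenspaces of $a_0$ are therefore $\FF a_0$ and
\[
A_\ep=\la h_0,x,w^2\ra,\qquad A_\al=\la y,w_\al\ra,\qquad A_\bt=\la h_1-h_4,\ h_2-h_3\ra .
\]
The products above show that $A_\ep A_\ep+A_\al A_\al\subseteq A_\ep$ and $A_\ep A_\al\subseteq A_\al$. The rules involving $\bt$ hold because $A_\bt$ is the $(-1)$-eigenspace of the second automorphism. Thus $a_0$ is a $\Psi$-axis, and a $\Phi(\frac12,\frac43)$-axis if $\ep=0$.

The subalgebra generated by $a_0,a_1$ contains the ten distinct axes $a_i$. It therefore contains $e$, $w$ and the $h_i$, and is the whole algebra. The coefficient $\omega$ of $e$ is a homomorphism onto $\FF$, so $(r,r')\mapsto\omega(r)\omega(r')$ is an associating form. All of this passes to $\sh{10Y}^\times$.

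Finally, define a linear form $\psi$ by $\psi(R)=0$, $\psi(w_\al)=0$, $\psi(e)=\ep$ and $\psi(w)=\bt-\ep$. Let $\mathcal A=\sh{10Y}\oplus\FF n$, where $n^2=0$ and $rn=\psi(r)n$ for $r\in\sh{10Y}$. Then $a_0n=\ep n$ and $a_1n=\bt n$. The form $\psi$ vanishes on the $\al$- and $\bt$-eigenspaces of $a_0$ and on the $\bt$-eigenspace of $a_1$. So both are axes of $\mathcal A$, with the same fusion rules as before. Now $\rho$ has order $5$ on $\sh{10Y}$ and negates $n$, so it has order $10$.
\end{proof}

\begin{theorem}\label{thm-10}
If $\bt\neq\frac12$ and $N>6$, then \eqref{exc} holds and $A$ is $\sh{10Y}$ or $\sh{10Y}^\times$.
\end{theorem}
\begin{proof}
We use Lemma~\ref{lem-10} and its flip to express all products of $a_0,a_2,a_4,a_6,a_8,s_2,w,w^2$ in terms of these eight vectors, with coefficients depending only on the parameters.

The products $a_ia_j$ and $a_is_2$ are given by $s_4=\frac u2\Sigma-s_2$ and \eqref{basic}. Equation \eqref{E} for $b_2,b_2$ determines $s_2^2$ modulo $\FF a_0$, and the coefficient of $a_0$ is fixed by $s_2^2\in I$.

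Since $m_1=m_4$, we have $\lm(w)=0$. For even $i$ we have $a_iw=\frac12(w-w^2)$. As $\al=\frac12$, this gives $w^2=(1-2\ep)Ew$. So $Ew,Pw\in I$ and $a_iw^2=\ep w^2$. By the flip $a_5w^2=\ep w^2$, and therefore $w\cdot w^2=0$. Then $(Ew)^2=-(Ew)(Pw)$ lies in $\FF a_0$ by the fusion rules. It also lies in $I$, so $w^2w^2=0$.

Next, $ws_2=a_5(s_2'-\kp w)-a_0s_2$ is given by \eqref{basic}. Since $b_2Pw=\al Pw$, equation \eqref{E} shows that $y_2Pw=s_2Pw-\al(u+m_2)Pw$ lies in $\FF a_0\cap I=0$. This determines $s_2w^2$.

The same formulas hold in $\sh{10Y}$, where the eight vectors span and so form a basis. Hence $A=\sh{10Y}/K$ for an ideal $K$. As $a_0\notin K$, we have $K\subseteq R\oplus J$.

Suppose that $K\not\subseteq J$. Since $\ad(h_0)$ is invertible on $R$ and zero on $J$, the ideal $K\cap R$ is nonzero. It is $T$-invariant, and no nonzero vector of $R$ is negated by both $\tau_0$ and $\tau_1$. So it contains $y$ or a nonzero vector $\xi h_0+\xi^*x$. The products $(\xi h_0+\xi^*x)y=-4\xi y$, $y^2$ and $x^2$ show that $h_0\in K$. Then $a_0=a_2$ in $A$, a contradiction. So $K\subseteq J$, and $w\notin K$ forces $K\subseteq\FF w^2$.
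\end{proof}

Together with \eqref{global}, this proves Theorem~\ref{thmA}(a).

\section{The dimension}\label{sec-dim}

\begin{proof}[Proof of Theorem~\ref{thmA}(b)]
The hypothesis is that $\Delta$ and $\kp$ are not both zero. We have $V=\la a_{-2},\dots,a_3\ra$. For $\Delta=0$ this is in Theorem~\ref{thm-deg}. For $\Delta\neq0$, \eqref{short} gives a relation \eqref{rel}, and this relation and its flip show that the span is $T$-invariant.

It suffices to find a space $W=V+\la s_1,s_k\ra$ which is invariant under $M_0$ and $M_1$. Such a space is invariant under $T$, hence under every $M_i$. It is spanned by $V,y_1,y_k$, so it is a subalgebra by \eqref{E}. Let $U=\la s_1,a_{-1},a_0,a_1,a_2\ra$, a space unchanged by the flip.

Suppose that $p\neq0$, and let $W=V+\la s_1,s_2\ra$. Eliminate $PD$ from \eqref{square} by means of \eqref{Y}, and subtract the flipped relation. The result is
\[
4D-(3u+v)(a_3-a_{-2})\in U .
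\]
So $s_2'\in W$, and $W$ is unchanged by the flip. By \eqref{Y}, $M_0D\in W$. If $\Delta\neq0$, applying $M_0$ to the displayed relation shows that $s_3\in W$. If $\Delta=0$, this holds by Theorem~\ref{thm-deg}. Now $M_0W\subseteq W$ by \eqref{basic}, and likewise $M_1W\subseteq W$.

Suppose that $p=0$, so that $\Delta\neq0$, and let $W=V+\la s_1,s_3\ra$. By \eqref{Y} and its flip, $s_2\in\frac u2a_{-2}+U$ and $s_2'\in\frac u2a_3+U$. Hence $M_0W\subseteq W$ and $dPD\in\frac u2s_3+V+\FF s_1$. By \eqref{square}, $W=V+\la s_1,s_1^2\ra$. This space is unchanged by the flip, so $M_1W\subseteq W$.
\end{proof}

The excluded line is a true exception. The Highwater algebra \cite{highwater} is a dihedral $\Phi(2,\frac12)$-axial algebra whose axes $a_i$ are linearly independent, and it has a homomorphism $\omega$ onto $\FF$ with $\omega(a_i)=1$. Give it the new product
\[
(1-2\ep)xy+\ep\bigl(\omega(x)y+\omega(y)x\bigr),
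\]
an operation known as gametisation in the theory of genetic algebras. This preserves the axes, their eigenspaces and the products of eigenspaces inside $\ker\omega$. It changes the eigenvalues $0,2,\frac12$ to $\ep,2-3\ep,\frac12$.

\section{Weaker fusion rules}\label{sec-opt}

In this section $\ep=0$, so that $u=-\bt$, $p=\al-2\bt$ and $\Delta=v(\al-4\bt)$. Graded fusion rules containing $\Psi$ can allow more axes in three ways: by adding $\al$ to $0\star0$, adding $\al$ to $\al\star\al$, or adding $0$ to $0\star\al$. The next three lemmas treat these in turn, and together they prove Theorem~\ref{thmC}.

\begin{lemma}
Add $\al$ to $0\star0$ in $\Psi$. If $\bt\neq\frac12$ and $\al\neq4\bt$, then $\rho^{27720}=1$.
\end{lemma}
\begin{proof}
Equations \eqref{E}, \eqref{Akl} and \eqref{square} still hold. Let $Z=\la a_0,b_1,b_2,s_1,s_2,D,s_1^2\ra$. By \eqref{square} we may replace $s_1^2$ by $PD$ in this list, so $Z$ is invariant under $M_0$. The flip of \eqref{square} shows that the even part of $M_1s_2=M_1s_2'-M_1D$ lies in $\frac12(\Delta-q)b_3+Z$. Hence $r_{12}-r_{21}\in\frac\Delta2b_3+Z$, and \eqref{Akl} gives $Eb_3\in Z$. Thus
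\[
vb_3-s_3\in I+\la a_0,b_1,b_2\ra .
\]
Applying $\tau_3-1$ gives a relation among $a_{-3},\dots,a_9$ with coefficient sum $0$, in which $a_9$ has a nonzero coefficient. By Lemma~\ref{lem-per}, $a_9$ is fixed by $\rho^n$ for $n=4\cdot9\cdot5\cdot7\cdot11$. So $\rho^{2n}=1$ by \eqref{global}.
\end{proof}

The next fusion rules are those of almost Monster type. The example extends the multiplication of the Highwater algebra \cite{highwater,yabe} from $(2,\frac12)$ to all parameters.

\begin{lemma}
Add $\al$ to $\al\star\al$ in $\Phi(\al,\bt)$. For every $(\al,\bt)$ there are two axes for which $\rho$ has infinite order.
\end{lemma}
\begin{proof}
Take a basis $a_i$, $i\in\ZZ$, and $t_k$, $k\geq1$, and put $t_0=0$, $t_{-k}=t_k$ and $w_k=b_k-a_0$. For $k,l\geq1$ write $\delta=\delta_{kl}$ and
\[
S=\hf(t_{k+l}+t_{k-l})-t_k-t_l,\qquad C=\hf(w_{k+l}+w_{k-l})-w_k-w_l .
\]
Define
\begin{gather*}
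a_ia_j=\bt(a_i+a_j)+t_{i-j}+\kp\delta_{ij}a_i,\qquad a_it_k=vt_k+qa_i-\tfrac q2(a_{i+k}+a_{i-k}),\\
t_kt_l=-v(2u+v)S-\hf v\kp\delta t_k .
\end{gather*}
The isometries of $\ZZ$ act as automorphisms. The idempotent $a_0$ acts as $\bt$ on the vectors $a_i-a_{-i}$. With $n_l=t_l-uw_l$ we have $a_0w_l=n_l-\kp a_0$ and $a_0t_l=vn_l$. So $a_0$ is semisimple and primitive, with eigenvalues $1,0,\al$ on the even part. The space $A_1+A_0$ is spanned by $a_0$ and the vectors $x_k=t_k-vw_k$, and $a_0x_k=v\kp a_0$.

It remains to show that $\ad(x_k)$ commutes with $\ad(a_0)$ on the even part, since this gives $0\star0=\{0\}$ and $0\star\al=\{\al\}$. We compute
\begin{align*}
x_kw_l&=-qC-vS-v\kp(a_0+\hf\delta b_k),& a_0C&=S-uC+\kp(1+\hf\delta)a_0,\\
x_kt_l&=vqC-v(2u+v)S-\hf v\kp\delta t_k,& a_0S&=vS-qC .
\end{align*}
Thus $x_kn_l=pqC-pvS+q\kp a_0-\frac12v\kp\delta(t_k-ub_k)$. Using $\kp=1+2u$, we find
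\[
a_0(x_kw_l)=x_kn_l-v\kp^2a_0=x_k(a_0w_l),\qquad a_0(x_kt_l)=v\,x_kn_l=x_k(a_0t_l).\qedhere
\]
\end{proof}

\begin{lemma}
Add $0$ to $0\star\al$ in $\Psi$. If $\al\neq2\bt$, there are two axes for which $\rho$ has infinite order.
\end{lemma}
\begin{proof}
Let $W_0$ have a basis consisting of the $a_i$, $i\in\ZZ$, and of symbols $s_{ij}$, $i\neq j$, which depend only on the {\em length} $n=|i-j|$ and on $i\bmod n$. The isometries of $\ZZ$ act on $W_0$. Let $T$ be generated by the reflections $\tau_0,\tau_1$. The even part of $W_0$ has a basis consisting of
\[
a_0,\qquad b_k,\qquad y_k=s_k+\bt(a_0+b_k),\qquad s_{k,-l}+s_{-k,l}\qquad(1\leq k\leq l).
\]
Let $\lm$ be the coefficient of $a_0$ in this basis, and let $Y$ be the span of the $y_k$. We shall define a projection $P$ of the even part onto $Y$. We then let $a_0$ act as $x\mapsto\lm(x)a_0+\al Px$ on the even part and as $\bt$ on the odd part. The other $a_i$ act by translation.

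Put $Pa_0=0$, $Pb_k=y_k/\al$ and $Py_k=y_k$. This gives $a_i^2=a_i$ and $a_ia_j=s_{ij}+\bt(a_i+a_j)$ for $i\neq j$. Since $p\neq0$, equation \eqref{Pkl} prescribes $P(s_{k,-l}+s_{-k,l})$ in terms of the action of the axes on symbols of length less than $k+l$. By induction the value lies in $\la y_1,\dots,y_{k+l}\ra$, so the axes do not increase the length of a symbol, and the recursion is well defined. We obtain a product $V\times W_0\to W_0$ satisfying \eqref{P} for all $b_k,b_l$.

We now adjoin the missing products freely. Put $W_{-1}=V$. Suppose that a $T$-equivariant product, with values in $W_n$, is defined on the subspace $Q=VW_n+S^2W_{n-1}$ of the symmetric square $S^2W_n$. Let $K_n$ be the $0$-eigenspace of $a_0$ in $W_n$, with $K_{-1}=0$, and suppose that $P(K_{n-1}K_{n-1})=0$. Let $W_{n+1}$ be the pushout of $W_n\leftarrow Q\to S^2W_n$. It contains $W_n$.

As $P$ maps $\la b_1,b_2,\dots\ra$ bijectively onto $Y$, the space $K_n$ maps isomorphically onto the even part of $W_n/V$. Hence $S^2K_n\cap Q=S^2K_{n-1}$. We can therefore extend $P$ to a projection of the even part of $W_{n+1}$ onto $Y$ which kills $K_nK_n$. Extend $\lm$ arbitrarily. This extends the action of $a_0$. Do the same for $a_1$, and define the action of the other $a_i$ by conjugation in $T$. This completes the induction.

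In the algebra $\bigcup W_n$, the idempotent $a_0$ is primitive and semisimple, its Miyamoto involution is the automorphism $\tau_0$, and $P(A_0A_0)=0$. Given this last equation, \eqref{P} for $b_k,b_l$ says that $P(y_ky_l)=0$. Since $A_\al=Y$, we have $P(A_\al A_\al)=0$. So $a_0$ is an axis, and likewise $a_1$. The $a_i$ are distinct, so $\rho$ has infinite order.
\end{proof}

\end{document}
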